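\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\uh}{\underline h}
\newcommand{\oh}{\overline h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Convergence of the prescribed Hermitian-Yang-Mills flow]{Convergence criteria for the prescribed Hermitian-Yang-Mills flow}
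\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flow
$$\frac{\p h}{\p t}=-\Lambda_{\omega_g}\big(\sqrt{-1}R^h\big)+P$$
for an arbitrary Hermitian tensor $P$ on a holomorphic vector bundle $E$ over an arbitrary compact Hermitian manifold. Every solution that starts between a subsolution and a supersolution converges, either exponentially or at the exact rate $1/t$. Strictly ordered barriers exist if and only if the flow converges for an open set of initial metrics. The flow converges for all initial metrics if and only if $P\ge0$ and the pair $(E,P)$ is polystable. When $E$ has positive minimal slope, we also characterize the tensors $P$, definite or not, for which the stationary equation is solvable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a holomorphic vector bundle over a compact connected Hermitian manifold $(M,\omega_g)$ of dimension $n$. The Hermitian-Yang-Mills tensor
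$$S^h=\Lambda_{\omega_g}\big(\sqrt{-1}R^h\big)$$
of a metric $h$ lies in the space $\Herm(E)$ of smooth Hermitian sections of $E^*\otimes\bar E^*$. Degrees of sheaves are taken with respect to a Gauduchon metric $\omega_G$ conformal to $\omega_g$ \cite{Gau84}. The basic link between $S^h$ and these degrees is the Donaldson--Uhlenbeck--Yau theorem, in the Hermitian form due to Li and Yau \cite{Don85,UY86,LY87,LT95}. We need it only in degree zero.

\begin{known}\label{A}
The bundle $E$ has a metric with $S^h=0$ if and only if it is polystable of degree zero.
\end{known}

Given $P\in\Herm(E)$, Wang, Yang and Yau \cite{WYY26}, and with Fan \cite{FWYY26}, studied the equation
\begin{equation}\label{eq}
S^h=P.
\end{equation}
Xiong, Yang and Yau \cite{XYY1} introduced the corresponding flow
\begin{equation}\label{flow}
\frac{\p h}{\p t}=-S^h+P,\qquad h(0)=h_0.
\end{equation}
We say that the flow \emph{converges} if it exists for all $t\geq0$ and tends in $C^\infty$ to a metric. The limit then solves \eqref{eq}. We write $\mu_{\min}(E)>0$ if every nonzero torsion-free quotient of $E$ has positive degree. The first assertion below is due to Li, Zhang and Zhang \cite{LZZ}, and the second is \cite[Theorem 1.2]{XYY1}. The sequel \cite{XYY2} derives convergence for $P>0$ directly from the slope condition.

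\begin{known}\label{B}
The bundle $E$ has a metric $k$ with $S^k>0$ if and only if $\mu_{\min}(E)>0$. In that case, if $P\ge0$ and $P$ is positive definite at some point, then \eqref{flow} converges exponentially, for every $h_0$, to the unique solution of \eqref{eq}.
\end{known}

Less is known for other tensors $P$. Call a metric $\uh$ a \emph{subsolution} if $S^{\uh}\le P$, and a metric $\oh$ a \emph{supersolution} if $S^{\oh}\ge P$. The following is \cite[Theorems 1.5 and 3.7]{XYY1}.

\begin{known}\label{C}
Suppose that $\uh\le h_0\le\oh$ for a subsolution $\uh$ and a supersolution $\oh$. Then \eqref{flow} exists for all time and stays between $\uh$ and $\oh$. If $\omega_g$ is balanced, every sequence $t_i\to\infty$ has a subsequence along which $h(t_i)$ tends smoothly to a solution of \eqref{eq}.
\end{known}

In this setting, \cite{XYY1} proves convergence of the whole flow when $h_0$ is one of the two barriers, and on balanced manifolds when $S^{\uh}<P$ or $P\ge0$. Our first result removes all of these restrictions and determines the rate.

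\begin{thm}\label{main1}
Let $(M,\omega_g)$ be any compact Hermitian manifold and let $P\in\Herm(E)$ be arbitrary. If $\uh\le h_0\le\oh$ for a subsolution $\uh$ and a supersolution $\oh$, then \eqref{flow} converges to a solution $h_\infty$ of \eqref{eq}. Moreover, one of the following holds for all $m\geq0$ and all large $t$, with positive constants $c,C_m$:
$$\|h(t)-h_\infty\|_{C^m}\le C_me^{-ct},\qquad\text{or}\qquad \frac ct\le\|h(t)-h_\infty\|_{C^m}\le\frac{C_m}t.$$
\end{thm}

Both rates occur (Example \ref{exslow}). The barriers cannot be replaced by uniform estimates, since on a Hopf surface the flow has nonconstant periodic orbits (Example \ref{exhopf}).

We next find all pairs $(E,P)$ for which the flow converges from every initial metric.

\begin{defn}
Let $P\ge0$. A coherent subsheaf $\cF\subset E$ is \emph{$P$-null} if $P(s,\bar s)=0$ for all its local sections $s$. The pair $(E,P)$ is \emph{stable} if $\mu_{\min}(E)>0$ and every nonzero $P$-null subsheaf has negative degree. It is \emph{polystable} if there is a holomorphic splitting $E=E_0\oplus E_1$ in which $E_0$ is $P$-null and polystable of degree zero, and $(E_1,P|_{E_1})$ is stable. Here and below, either summand may be zero.
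\end{defn}

\begin{thm}\label{main2}
For any compact Hermitian manifold and any $P\in\Herm(E)$, the following are equivalent.
\begin{enumerate}
\item The flow \eqref{flow} converges for every initial metric.
\item $P\ge0$ and \eqref{eq} has a solution.
\item $P\ge0$ and $(E,P)$ is polystable.
\end{enumerate}
The convergence is then exponential in every $C^m$. The solution is unique up to holomorphic automorphisms of $E$ preserving $P$, and it is unique if and only if $(E,P)$ is stable.
\end{thm}

If $P$ is positive definite at one point, there is no nonzero $P$-null subsheaf, and we are in the situation of Theorem \ref{B}. Theorem \ref{main2} also applies to tensors of rank at most one supported in a small ball (Example \ref{exrank}).

For indefinite $P$, the barrier hypothesis of Theorem \ref{main1} is necessary in the following sense.

\begin{thm}\label{main3}
For any compact Hermitian manifold and any $P\in\Herm(E)$, the following are equivalent.
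\begin{enumerate}
\item The flow \eqref{flow} converges for a nonempty $C^\infty$-open set of initial metrics.
\item There are a subsolution $\uh$ and a supersolution $\oh$ with $\uh<\oh$.
\item There is a holomorphic splitting $E=E_0\oplus E_1$ with $P=0\oplus P_1$, such that $E_0$ is polystable of degree zero, $\mu_{\min}(E_1)>0$, and $S^h=P_1$ is solvable on $E_1$.
\end{enumerate}
\end{thm}

It remains to decide solvability when $\mu_{\min}(E)>0$. Put $d\mu=(2\pi n)^{-1}\omega_g\wedge\omega_G^{n-1}$, and pair $\Herm(E)$ with $\Herm(E^*)$ by $\la w,\rho\ra=\int_M\tr(w\rho)\,d\mu$. Let $L_a$ be the linearization of $h\mapsto-S^h$ at a metric $a$, and let $L_a^*$ be its formal adjoint. Call a pair of nonnegative tensors $\rho,\sigma\in\Herm(E^*)$ \emph{admissible} if $\sigma=-L_a^*\rho$ for some metric $a$. This notion does not involve $P$.

\begin{thm}\label{main4}
Suppose that $\mu_{\min}(E)>0$. For any $P\in\Herm(E)$, the following are equivalent.
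\begin{enumerate}
\item Equation \eqref{eq} has a solution.
\item There is a subsolution.
\item There is a metric $b$ with $\la P,\rho\ra\ge\la b,\sigma\ra$ for all admissible pairs $(\rho,\sigma)$.
\end{enumerate}
In this case \eqref{eq} has a greatest solution $h_*$. For every $\sigma\ge0$ it satisfies
\begin{equation}\label{value}
\la h_*,\sigma\ra=\inf\{\la P,\rho\ra:\ (\rho,\sigma)\text{ is admissible}\}.
\end{equation}
The flow converges to $h_*$ from every $h_0$ that lies strictly above some subsolution.
\end{thm}

Taking $\rho=a^{-1}$ with $S^a>0$ gives the necessary condition $\int_M\tr_aP\,d\mu>0$, which is of the type found by Kazdan and Warner \cite{KW74}. Condition (3) enlarges it to a complete set of obstructions.

Here is the plan of the proof of Theorem \ref{main1}. A strong maximum principle splits off the part of $E$ on which the flow touches the lower barrier. On the rest, the barriers force a decomposition as in Theorem \ref{main3}(3). On $E_1$, a positive eigensection of the adjoint linearized operator provides a Lyapunov function, which takes over the role of the Donaldson functional on non-balanced manifolds. The same eigensection serves as a weight in an energy estimate for the remaining blocks of the metric.

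\begin{remark}
\begin{enumerate}
\item Our stability condition is a dual form of Bradlow's condition for pairs \cite{Bra91}. Mundet i Riera \cite{Mun00} proved a Hitchin--Kobayashi correspondence for simple pairs with smooth sections over K\"ahler manifolds. It applies to \eqref{eq} when $P$ is a finite sum of tensors $\xi\otimes\bar\xi$. L\"ubke and Teleman \cite{LT06} treated holomorphic pairs over Hermitian manifolds. The equivalence of (2) and (3) in Theorem \ref{main2} extends these special cases, and its proof follows the method of Uhlenbeck and Yau, which is also used in \cite{XYY2}.
\item The bundles that carry a metric with $S^h\ge0$ were described, in dual form, by Zhang and Zhang \cite{ZZ26}. Lemma \ref{structure} relates their splitting to $P$ and the barriers.
\item In rank one, \eqref{eq} is the Kazdan--Warner equation. See \cite{KW74}, and \cite{Yu26} for Hermitian manifolds. The greatest solution and formula \eqref{value} are modeled on the theory of the algebraic Riccati equation \cite{Wil71}.
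\item We do not decide the solvability of \eqref{eq} for all $(E,P)$. On the canonical bundle of $\mathbb P^1$, for instance, this is the Nirenberg problem. By Theorem \ref{main3}, the flow converges there only for a set of initial metrics with empty interior.
\end{enumerate}
\end{remark}

\section{Evolution equations and basic estimates}

Write $\Delta=g^{i\bar j}\p_i\p_{\bar j}$. A repeated pair $i,\bar i$ denotes contraction with $g$. The Gauduchon condition gives $\int\Delta f\,d\mu=0$. Integrals and unmarked norms $\|\cdot\|$ refer to $L^2(d\mu)$, and $c,C$ denote positive constants independent of $t$.

In a holomorphic frame we write Hermitian tensors as matrices, so that $w(v,\bar v)=v^*wv$ and
$$S^h=-\Delta h+(\p_{\bar i}h)h^{-1}(\p_ih),\qquad K^h:=h^{-1}S^h,\qquad \deg E=\int\tr K^h\,d\mu.$$
Once a reference metric $a$ is chosen, we identify $w\in\Herm(E)$ with the self-adjoint endomorphism $W=a^{-1}w$, and $\rho\in\Herm(E^*)$ with $\rho a$. We then write $\nabla$ for the Chern connection of $a$ and put
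$$K=K^a,\qquad \Box=\tfrac12(\nabla_i\nabla_{\bar i}+\nabla_{\bar i}\nabla_i).$$

\begin{lemma}
For metrics $a,b$, set $Q_a(b)=(\nabla_{\bar i}b)b^{-1}(\nabla_ib)\ge0$. Then
\begin{gather}
L_aW=\Box W-\tfrac12(KW+WK),\label{L}\\
S^b=-L_ab+Q_a(b),\qquad S^b-S^a=-L_a(b-a)+Q_a(b),\label{tangent}\\
S^a+S^b-S^{a+b}=(\nabla_{\bar i}b)\big(b^{-1}-(a+b)^{-1}\big)(\nabla_ib).\label{subadd}
\end{gather}
\end{lemma}

\begin{proof}
Use a holomorphic frame with $a=\Id$ and $da=0$ at a given point. At that point $\Delta a=-K$ and $L_aw=\Delta w=\Delta W-KW$, while $\nabla_i\nabla_{\bar i}W=\Delta W$ and $\nabla_{\bar i}\nabla_iW=\Delta W-[K,W]$. This gives \eqref{L}. The other identities follow from the formula for $S^h$ in this frame.
\end{proof}

Since $S^{ch}=cS^h$ for constants $c>0$, \eqref{subadd} shows that $h\mapsto S^h$ is convex. This is also \cite[Lemma 7.2]{XYY1}.

The operator $\Box$ is the sum of a symmetric operator in divergence form and a term $\nabla_X$, where $X$ is a real vector field. The identity $\int\Delta f\,d\mu=0$ says that $X$ is divergence-free for $d\mu$. Hence
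\begin{equation}\label{adjoint}
L_a^*=L_a-2\nabla_X.
\end{equation}

Along the flow, differentiation in time gives
\begin{equation}\label{velocity}
\p_t(\p_th)=L_{h(t)}(\p_th).
\end{equation}
Call a family of metrics a \emph{parabolic subsolution} if $\p_th\le P-S^h$, and a \emph{parabolic supersolution} if $\p_th\ge P-S^h$. If $h^-$ is a parabolic subsolution and $h^+$ is a parabolic supersolution, then \eqref{tangent} gives
\begin{equation}\label{difference}
\p_t(h^+-h^-)\ge L_{h^+}(h^+-h^-).
\end{equation}

The flow has a unique maximal smooth solution. We use the following estimates from \cite[Theorems 2.4 and 2.5]{XYY1}.

\begin{thm}\label{estimates}
Let $h(t)$ solve \eqref{flow} on $[0,T)$, with $C^{-1}h_0\le h(t)\le Ch_0$ and $|S^{h(t)}-P|_{h(t)}\le C$. Then every $C^m$-norm of $h(t)$ is bounded on $[\tau,T)$ for each $\tau>0$. If $T<\infty$, the flow extends past $T$.
\end{thm}

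We also use the parabolic mean value inequality. If $f\ge0$ and $(\p_t-\Delta)f\le Cf$, then
\begin{equation}\label{mean}
\sup_Mf(\cdot,t)\le C'\int_{t-1}^t\int_Mf\,d\mu\,ds.
\end{equation}

\section{A strong maximum principle and the greatest solution}

\subsection{The strong maximum principle}
The next lemma adapts Hamilton's strong maximum principle \cite{Ham86}.

\begin{lemma}\label{smp}
Let $a(t)$ be a smooth family of metrics and let $X$ be a real vector field. Suppose that $w(t)\in\Herm(E)$ is smooth and satisfies
$$R:=\p_tw-L_{a(t)}w-\nabla_Xw\ge0,\qquad w(0)\ge0.$$
Then $w(t)\ge0$, and $w(t)>0$ if $w(0)>0$. For $t>0$, the rank of $w(x,t)$ is independent of $x$ and nondecreasing in $t$. On an open time interval where the rank is constant, $N=\ker w$ is independent of $t$ and parallel for every $a(t)$.
\end{lemma}

\begin{proof}
The derivative $D_t=\p_t+\frac12a^{-1}\p_ta$ on $E$ is compatible with $a(t)$. For $W=a^{-1}w$ and $A=\frac12(K+a^{-1}\p_ta)$, formula \eqref{L} gives
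\begin{equation}\label{frame}
D_tW=\Box W+\nabla_XW-(AW+WA)+a^{-1}R.
\end{equation}
Let $s_p$ be the sum of the $p$ smallest eigenvalues of $W$. At a given point of space-time, take corresponding orthonormal eigenvectors $e_1,\dots,e_p$ and extend them by parallel transport along rays. The smooth function $\phi=\sum\la We_\alpha,e_\alpha\ra$ touches $s_p$ from above at that point, and there
$$(\p_t-\Delta-X)\phi\ge-2\sum_\alpha\la We_\alpha,e_\alpha\ra\la Ae_\alpha,e_\alpha\ra.$$
Work on a compact time interval. For $p=1$ we get $(\p_t-\Delta-X)s_1\ge-C|s_1|$ in the support sense, so $W\ge0$. It follows that $(\p_t-\Delta-X)s_p\ge-Cs_p$ for all $p$. By the scalar strong maximum principle, if $s_p$ vanishes at some $(x_1,t_1)$ with $t_1>0$, then it vanishes on $M\times[0,t_1]$. This proves the assertions about positivity and rank.

Suppose now that the rank is constant, and let $v$ be a smooth local section of $N$ over space-time. Differentiating $Wv=0$ gives
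$$\la(D_tW)v,v\ra=\la(\nabla_XW)v,v\ra=0,\qquad \la(\Box W)v,v\ra=|W^{1/2}\nabla v|^2.$$
So \eqref{frame} yields $|W^{1/2}\nabla v|^2+R(v,\bar v)=0$. Hence $N$ is parallel and $Rv=0$. A parallel subbundle is preserved by $K$, so $(L_aw+\nabla_Xw)v=0$, and thus $(\p_tw)v=0$. Therefore $w\,\p_tv=0$, and $N$ does not depend on $t$.
\end{proof}

With \eqref{difference}, the lemma shows that an inequality $h^-\le h^+$, or $h^-<h^+$, persists in time. This recovers the comparison principle \cite[Theorem 1.1]{XYY1}, which we use freely. The proof of the next lemma follows \cite[Section 5]{XYY1}.

\begin{lemma}\label{monotone}
If $S^{h_0}>P$, then $S^{h(t)}>P$ as long as the flow exists. If in addition $h(t)\ge b$ throughout for a fixed metric $b$, then the flow converges.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{velocity} and Lemma \ref{smp}. So $h(t)$ decreases. Put $U=h^{-1}(S^h-P)>0$ and $\zeta=\tr U=-\p_t\log\det h$. The trace of \eqref{frame} gives
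$$(\p_t-\Delta)\zeta=-\tr(h^{-1}PU)\le C\zeta.$$
Thus $\zeta$ is bounded on finite intervals, and the flow is global by Theorem \ref{estimates}. Since $b\le h\le h_0$, the function $\zeta$ is integrable on $M\times[0,\infty)$. By \eqref{mean}, $\sup_M\zeta\to0$. Theorem \ref{estimates} and monotonicity now give smooth convergence.
\end{proof}

\subsection{Principal eigenvalues}
A parallel subbundle of $(E,a)$ is holomorphic, and so is its orthogonal complement. We may therefore fix an orthogonal holomorphic splitting $E=\bigoplus F_j$ into parallel subbundles, none of which has a nonzero proper parallel subbundle. We call these the \emph{factors} of $(E,a)$. The operator $L_a$ preserves the blocks of this splitting.

\begin{lemma}\label{PF}
For each $j$ there are $\lambda_j\in\mathbb R$ and smooth tensors $w_j,\rho_j$, positive definite on $F_j$ and zero on the other factors, such that
$$L_aw_j=-\lambda_jw_j,\qquad L_a^*\rho_j=-\lambda_j\rho_j.$$
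If $S^a\ge0$ on $F_j$ and $S^a$ does not vanish identically there, then $\lambda_j>0$.
\end{lemma}

\begin{proof}
The operator $e^{L_a}$ is compact on the continuous Hermitian tensors of $F_j$. By Lemma \ref{smp} and irreducibility, it maps every nonzero nonnegative tensor to a positive definite one. By the Krein--Rutman theorem \cite{KR48}, its spectral radius is a simple eigenvalue with a positive definite eigenvector $w_j$. Since $e^{tL_a}$ commutes with $e^{L_a}$, the tensor $w_j$ is an eigenvector of $L_a$. By \eqref{adjoint} the same argument applies to $L_a^*$, and pairing $w_j$ with $\rho_j$ shows that the two eigenvalues agree. Finally, $L_aa=-S^a$ gives $\lambda_j\la a,\rho_j\ra=\la S^a,\rho_j\ra$.
\end{proof}

We call the $\lambda_j$ the \emph{principal eigenvalues} of $a$.

\subsection{The greatest solution}
A subsolution $b$ is \emph{strict} if $S^b<P$.

\begin{prop}\label{greatest}
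Suppose that $\mu_{\min}(E)>0$ and that $\uh$ is a subsolution.
\begin{enumerate}
\item There is a solution $h_*$ of \eqref{eq} that lies above every subsolution. Its principal eigenvalues are nonnegative. They are all positive if and only if there is a strict subsolution.
\item If $h_0>\uh$, the flow is global and $\|h(t)-h_*\|_{C^0}\le C/(1+t)$.
\item If there is a strict subsolution, then $\|h(t)-h_*\|_{C^0}\le Ce^{-ct}$ in (2). Otherwise there is a vector $v\in E$ with $(h(t)-h_*)(v,\bar v)\ge c/(1+t)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction of $h_*$.}
Fix $k$ with $S^k>0$, and take $C_0$ so large that $C_0k>\uh$ and $C_0S^k>P$. By comparison and Lemma \ref{monotone}, the flow from $C_0k$ decreases to a solution $h_*<C_0k$. We use $h_*$ as the reference metric and write $L=L_{h_*}$. By \eqref{tangent}, for small $|\eps|$,
\begin{equation}\label{perturb}
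S^{h_*+\eps w_j}\le P+(\eps\lambda_j+C\eps^2)w_j.
\end{equation}
If $\lambda_j<0$, then $h_*+\eps w_j$ is a subsolution below $C_0k$ for small $\eps>0$. It would remain below the flow and hence below $h_*$, which is absurd. So all $\lambda_j\ge0$, and $\rho=\sum\rho_j>0$ satisfies $L^*\rho\le0$.

\smallskip
\emph{Step 2: convergence from above.}
Let $h(t)$ be any flow with $h(0)\ge h_*$. It lies between $h_*$ and a large multiple of $k$, so it is global by Theorem \ref{C}. The endomorphism $W=h_*^{-1}(h-h_*)\ge0$ is bounded, and
$$\p_tW=LW-Q,\qquad Q=(\nabla_{\bar i}W)(\Id+W)^{-1}(\nabla_iW),\qquad\tr Q\ge c|\nabla W|^2.$$
The quantities $x=\int\tr W\,d\mu$ and $y=\la W,\rho\ra$ are comparable, and
\begin{equation}\label{xy}
y'\le-c\|\nabla W\|^2,\qquad x'\le-\int\tr(KW)\,d\mu.
\end{equation}

Let $A$ be the $L^2$-projection of $W$ onto the finite-dimensional space of parallel self-adjoint endomorphisms. Then $\|W-A\|\le C\|\nabla W\|$ and $\int\tr A\,d\mu=x$. Pairing $W$ with the spectral projections of $A$, which are parallel, shows that $A\ge0$. The eigenbundles of a parallel self-adjoint endomorphism are holomorphic direct summands of $E$, so they have positive degree. Hence $\int\tr(KA)\,d\mu>0$ for every nonzero parallel $A\ge0$. By compactness, $\int\tr(KA)\,d\mu\ge cx$. Therefore
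$$x'\le-cx+C\|\nabla W\|.$$
Together with \eqref{xy}, this shows that for small $\theta>0$ the function $z=y+\theta x^2$ satisfies $z'\le-c\theta x^2$. Since $x$ is bounded, $z$ is comparable to $x$. Thus $z'\le-c'z^2$, and $x\le C/(1+t)$. As $(\p_t-\Delta)\tr W\le C\tr W$, inequality \eqref{mean} gives
\begin{equation}\label{above}
0\le h(t)-h_*\le\frac C{1+t}\,h_*.
\end{equation}
Every subsolution lies below some large multiple of $k$, hence below the flow starting there. By \eqref{above} it lies below $h_*$.

\smallskip
\emph{Step 3: the neutral factors.}
Let $E_{\rm n}$ be the sum of the factors with $\lambda_j=0$, and let $E_{\rm s}$ be the sum of the others. Let $w_{\rm n}$ and $w_{\rm s}$ be the corresponding sums of the $w_j$. For a subsolution $b$, the tensor $D=h_*-b\ge0$ satisfies
$$-LD=(P-S^b)+Q_{h_*}(b).$$
Suppose that $\lambda_j=0$. Pairing with $\rho_j$ shows that both nonnegative terms on the right vanish on $F_j$. In particular $b$ is not strict, and $(\nabla_iD)v=0$ for $v\in F_j$. So the diagonal block $D_{jj}$ is parallel, and it equals $d\cdot\Id$ for a constant $d$. Then $0=(LD)_{jj}=-dK|_{F_j}$. Since $\deg F_j>0$, we get $d=0$. As $D\ge0$, it follows that $Dv=0$ for $v\in F_j$.

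Thus every subsolution is block diagonal for $E_{\rm n}\oplus E_{\rm s}$ and equals $h_*$ on $E_{\rm n}$. On the other hand, by \eqref{perturb}, $h_*-\delta w_{\rm s}$ is a subsolution that is strict on $E_{\rm s}$ for small $\delta>0$. This completes the proof of (1).

\smallskip
\emph{Step 4: barriers.}
Let $h_0>\uh$. For small $\eps>0$, the metric $b=(1-\eps)\uh+\eps(h_*-\delta w_{\rm s})$ satisfies $b<h_0$. By convexity and Step 3, it is a subsolution that equals $h_*$ on $E_{\rm n}$ and is strict on $E_{\rm s}$. So $P-S^b\ge\eta(h_*-b)$ for some $\eta>0$. Let $\alpha'=-C\alpha^2$, where $C$ is the constant in \eqref{perturb} and $\alpha(0)>0$ is small. Then
$$h_*-e^{-\eta t}(h_*-b)+\alpha(t)w_{\rm n}$$
is a parabolic subsolution, by convexity on $E_{\rm s}$ and by \eqref{perturb} on $E_{\rm n}$. It starts below $h_0$, so it stays below $h(t)$. The flow from a large multiple of $k$ stays above $h(t)$ and satisfies \eqref{above}. Global existence follows from Theorem \ref{C}. This proves (2), and also (3) when $E_{\rm n}\ne0$.

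If $E_{\rm n}=0$, put $\lambda=\min\lambda_j>0$. By \eqref{tangent}, $h_*+C_1e^{-\lambda t}w_{\rm s}$ is a parabolic supersolution for every $C_1>0$. Taking $C_1$ large gives the exponential upper bound.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Let $\uh$ be a subsolution. We say that $(E,P,\uh)$ is in \emph{standard form} if there is a holomorphic $\uh$-orthogonal splitting $E=E_0\oplus E_1$ such that
$$S^{\uh}|_{E_0}=0,\qquad P=0\oplus P_1,\qquad\mu_{\min}(E_1)>0.$$
By the Bochner formula and the maximum principle, every holomorphic map $E_1\to E_0$ is then zero, and every holomorphic endomorphism of $E_0$ is parallel.

\begin{lemma}\label{structure}
If there is a supersolution $\oh>\uh$, then $(E,P,\uh)$ is in standard form.
\end{lemma}

\begin{proof}
Use $a=\oh-\uh$ as the reference metric. By \eqref{subadd},
\begin{equation}\label{three}
S^a=(S^{\oh}-P)+(P-S^{\uh})+(\nabla_{\bar i}\uh)\big(\uh^{-1}-\oh^{-1}\big)(\nabla_i\uh).
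\end{equation}
All three terms on the right are nonnegative. Let $E_0$ be the sum of the factors of $(E,a)$ on which $S^a$ vanishes identically. On each remaining factor, Lemma \ref{PF} and \eqref{tangent} give $S^{w_j}\ge\lambda_jw_j>0$. Hence $\mu_{\min}(E/E_0)>0$.

For $v\in E_0$, each term of \eqref{three} annihilates $v$. In particular $(\nabla_i\uh)v=0$. The Chern connection of $\uh$ is $\nabla+\uh^{-1}\nabla^{1,0}\uh$, so it agrees with $\nabla$ on sections of $E_0$. Thus $E_0$ is parallel for $\uh$, and $K^{\uh}v=K^av=0$. It follows that $Pv=S^{\uh}v=0$. The $\uh$-orthogonal complement $E_1\cong E/E_0$ has the required properties.
\end{proof}

\begin{prop}\label{core}
Let $(E,P,\uh)$ be in standard form. Put $a=\uh|_{E_0}$, and let $h_*$ be the greatest solution on $E_1$. For every $h_0>\uh$, the flow converges to
$$h_\infty=aA\oplus h_*,$$
where $A$ is a parallel positive endomorphism of $(E_0,a)$. The first rate in Theorem \ref{main1} holds if $E_1=0$ or $P_1$ has a strict subsolution. Otherwise the second rate holds.
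\end{prop}

\begin{proof}
\emph{Step 1: uniform estimates.}
Choose a metric $k$ on $E_1$ with $S^k>0$, a metric $b_1>\uh|_{E_1}$, and a large constant $C$, such that
$$a\oplus b_1\le h_0\le Ca\oplus Ck$$
and the right side is a supersolution. The flow is global by Theorem \ref{C}, and comparison gives
\begin{equation}\label{sandwich}
a\oplus h_1^-(t)\le h(t)\le Ca\oplus h_1^+(t),
\end{equation}
where $h_1^\pm$ are flows on $E_1$ to which Proposition \ref{greatest} applies. So the $E_1$-block of $h(t)$ tends to $h_*$ in $C^0$ at the asserted rate.

At $t=0$ we have $\pm\p_th\le C'(h-\uh)$ for some $C'$. By \eqref{velocity}, \eqref{difference} and Lemma \ref{smp}, this inequality persists. Hence $S^h-P$ is bounded, and Theorem \ref{estimates} bounds all derivatives of $h(t)$ for $t\ge1$.

\smallskip
\emph{Step 2: convergence.}
Use the solution $b=a\oplus h_*$ as the reference metric, and extend $L=L_b$ complex linearly to all endomorphisms. Put $H=b^{-1}h$. By \eqref{tangent},
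$$\p_tH=K+LH-Q,\qquad Q=(\nabla_{\bar i}H)H^{-1}(\nabla_iH).$$
The projection $\pi$ onto $E_0$ is parallel, and $K\pi=\pi K=0$. So $Y=H\pi$ satisfies
\begin{equation}\label{Y}
\p_tY=LY-Q\pi,\qquad LY=\Box Y-\tfrac12KY.
\end{equation}
Taking the trace, we get
$$\frac d{dt}\int\tr Y\,d\mu=-\int\tr(\pi Q\pi)\,d\mu\le-c\|\nabla^{1,0}Y\|^2.$$
Since $\tr Y\ge0$, the function $\|\nabla^{1,0}Y\|^2$ is integrable in time.

A smooth map $E_0\to E$ is annihilated by $\nabla^{1,0}$ exactly when its adjoint is holomorphic. By the remarks before Lemma \ref{structure}, these maps are the parallel endomorphisms of $E_0$. Let $\Pi$ be the $L^2$-projection onto them, and put $Z=Y-\Pi Y$. Since $\nabla^{1,0}$ has injective symbol,
\begin{equation}\label{poincare}
\|Z\|\le C\|\nabla^{1,0}Z\|=C\|\nabla^{1,0}Y\|.
\end{equation}
We have $L\Pi Y=0$, and $\Pi LY=0$ because $\int\Delta f\,d\mu=0$. Therefore
\begin{equation}\label{kernel}
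\Big\|\frac d{dt}\Pi Y\Big\|=\|\Pi(\pi Q\pi)\|\le C\|\nabla^{1,0}Y\|^2,
\end{equation}
so $\Pi Y$ has a limit $A$. By \eqref{poincare}, $\|Z\|^2$ is integrable in time. Its derivative is bounded, so $\|Z\|\to0$. As $H$ is self-adjoint, Step 1 now shows that $H\to A\oplus\Id$ in $L^2$, and hence in $C^\infty$. By \eqref{sandwich}, $A$ is positive.

\smallskip
\emph{Step 3: the rate.}
By \eqref{Y}, $\p_tZ=LZ+\mathcal E$, where $\mathcal E=\Pi(Q\pi)-Q\pi$. Since $A\oplus\Id$ is parallel,
$$\|\mathcal E\|\le C\|\nabla H\|_{C^0}\|\nabla Z\|=o(1)\|\nabla Z\|\qquad(t\to\infty).$$
Let $\rho$ be the identity on $E_0$ and the sum of the eigensections $\rho_j$ of $h_*$ on $E_1$. Then $\rho>0$ and $L^*\rho\le0$. Using $ZK=0$, we compute
$$L(ZZ^*)=(LZ)Z^*+Z(LZ)^*+(\nabla_iZ)(\nabla_iZ)^*+(\nabla_{\bar i}Z)(\nabla_{\bar i}Z)^*.$$
Pairing with $\rho$ and using \eqref{poincare}, we find for large $t$ that
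$$\frac d{dt}\la ZZ^*,\rho\ra\le-c\|\nabla Z\|^2+C\|\mathcal E\|\|Z\|\le-\frac c2\|\nabla Z\|^2\le-c'\la ZZ^*,\rho\ra.$$
So $\|Z\|$ and $\int_t^\infty\|\nabla Z\|^2ds$ decay exponentially. By \eqref{kernel}, so does $\|\Pi Y-A\|$. Together with Step 1, this gives the asserted upper bounds in $L^2$.

The difference $w=h-h_\infty$ solves
$$\p_tw=L_{h_\infty}w-(\nabla_{\bar i}h)h^{-1}\nabla_iw,$$
where now $\nabla=\nabla^{h_\infty}$. This is a linear parabolic system for $w$ with scalar principal part, and its coefficients are bounded with all their derivatives. Interior estimates give $\|w(t)\|_{C^m}\le C_m\sup_{[t-1,t]}\|w\|$. Finally, the lower bound $c/t$ follows from \eqref{sandwich} and Proposition \ref{greatest}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The flow is global by Theorem \ref{C}. We split off two subbundles on which it is stationary.

By \eqref{difference} and Lemma \ref{smp}, applied to the constant families $\uh$ and $\oh$, the kernel $N_0$ of $\oh-\uh$ is a subbundle parallel for $\oh$. Its orthogonal complement is therefore holomorphic. Every metric between $\uh$ and $\oh$ is block diagonal for $N_0\oplus N_0^\perp$ and equals $\uh$ on $N_0$. Hence $P=\p_th+S^h$ is block diagonal too, and the flow is stationary on $N_0$. Replacing $E$ by $N_0^\perp$, we may assume that $\uh<\oh$. By Lemma \ref{structure}, $(E,P,\uh)$ is then in standard form.

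Next apply Lemma \ref{smp} to $h(t)-\uh$. Its rank is constant on some interval $[t_0,\infty)$, and there its kernel is a fixed subbundle $N$, parallel for each $h(t)$. The orthogonal complement $N^\perp$ is holomorphic, and it is the same for $h(t)$ as for $\uh$. As before, $\uh$, $h(t)$ and $P$ are block diagonal, and the flow is stationary on $N$ for $t\ge t_0$.

The projection onto $N^\perp$ is holomorphic, so its block $E_1\to E_0$ vanishes. Being self-adjoint for $\uh$, it preserves both $E_0$ and $E_1$. Thus
$$N^\perp=(N^\perp\cap E_0)\oplus(N^\perp\cap E_1)$$
is again in standard form. On $N^\perp$ we have $h(t_0)>\uh$, and Proposition \ref{core} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We first show that a negative eigenvalue of $P$ produces singularities.

\begin{lemma}\label{singular}
Suppose that $P(v,\bar v)<0$ for some $v\in E$, and let $k$ be any metric. For small $\eps>0$, the flow from $\eps k$ has a finite maximal time of existence.
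\end{lemma}

\begin{proof}
Choose $C_1>0$ with $P\le(C_1-1)k$. Then $(\eps+C_1t)k$ is a parabolic supersolution for small $\eps$ and $t$. On some coordinate ball $\{|z|\le1\}$ there is a holomorphic section $V$ with $P(V,\bar V)\le-\delta<0$. The positive function $f=|V|^2_{h(t)}$ satisfies $f\le C_2(\eps+t)$ for small $t$. By the Bochner formula,
$$(\p_t-\Delta)f=-|\nabla V|^2+P(V,\bar V)\le-\delta.$$
The function $\phi=C_2\eps+(C_2+\delta)t|z|^2-\delta t/2$ satisfies $(\p_t-\Delta)\phi\ge-\delta$ for $t\le t_1$, where $t_1>0$ is small and independent of $\eps$. It dominates $f$ on the parabolic boundary. Hence $0<f(0,t)\le C_2\eps-\delta t/2$ for $t\le t_1$, as long as the flow exists. If $\eps<\delta t_1/(2C_2)$, the flow cannot reach time $t_1$.
\end{proof}

We recall two facts from \cite{UY86}; see \cite{LT95} for the Gauduchon setting. Fix a metric $k$ on $E$. First, let $\pi\in W^{1,2}(\operatorname{End}E)$ satisfy $\pi=\pi^*=\pi^2$ and $(\Id-\pi)\bp\pi=0$. Then, outside an analytic set of codimension at least two, $\pi$ is the orthogonal projection onto a saturated coherent subsheaf. Second, for a saturated subsheaf $\cF$ with orthogonal projection $\pi$,
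\begin{equation}\label{CW}
\deg\cF=\int\big(\tr(K^k\pi)-|\bp\pi|^2\big)\,d\mu.
\end{equation}

\begin{prop}\label{lower}
Suppose that $P\ge0$ and that every nonzero $P$-null subsheaf has negative degree. Then there is $c>0$ such that every supersolution $h$ satisfies $h\ge ck$.
\end{prop}

\begin{proof}
Use $k$ as the reference metric. For a supersolution $h$, let $m$ be the maximum over $M$ of the eigenvalues of $h^{-1}k$. Put $B=m^{-1}h^{-1}k$, so that $0<B\le\Id$. Then $K^h-K^k=\nabla_{\bar i}\big((\nabla_iB)B^{-1}\big)$. For $0<s\le1$ this gives
$$\tr\big((K^h-K^k)B^s\big)=\tfrac1s\Delta\tr B^s-\tr\big((\nabla_iB)B^{-1}\nabla_{\bar i}B^s\big).$$
Diagonalize $B$ at a point, with eigenvalues $\gamma_\alpha$. Let $d_{\alpha\beta}$ be the divided difference of $x^s$ at $\gamma_\alpha,\gamma_\beta$. By concavity, $0<d_{\alpha\beta}\le\gamma_\beta^{s-1}$. So the last trace equals
$$\sum\gamma_\beta^{-1}d_{\alpha\beta}|(\bp B)_{\beta\alpha}|^2\ \ge\ \sum\gamma_\beta^{-s}d_{\alpha\beta}^2|(\bp B)_{\beta\alpha}|^2=|B^{-s/2}\bp B^s|^2.$$
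Also $K^h=mBk^{-1}S^h$ and $S^h\ge P$. Therefore
\begin{equation}\label{UY}
|B^{-s/2}\bp B^s|^2+m\tr(k^{-1}PB^{1+s})\le\tfrac1s\Delta\tr B^s+\tr(K^kB^s).
\end{equation}
Both terms on the left are nonnegative.

Suppose that $m_j\to\infty$ along a sequence of supersolutions. For $s=1$, \eqref{UY} gives $\Delta\tr B_j\ge-C\tr B_j$. Hence
$$1\le\sup_M\tr B_j\le C\int\tr B_j\,d\mu.$$
Integrating \eqref{UY} bounds $B_j^s$ in $W^{1,2}$, uniformly in $j$ and $s$. After passing to a subsequence, $B_j\to B_\infty\ne0$ almost everywhere, and $B_j^s\rightharpoonup B_\infty^s$ in $W^{1,2}$ for each $s$. Since $m_j\to\infty$, we also get $\int\tr(k^{-1}PB_\infty^2)\,d\mu=0$, so $PB_\infty=0$.

As $s\to0$, the endomorphisms $B_\infty^s$ tend to the orthogonal projection $\pi\ne0$ onto the image of $B_\infty$, almost everywhere and weakly in $W^{1,2}$. We have $P\pi=0$. By \eqref{UY} and weak lower semicontinuity,
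\begin{equation}\label{degree}
\|\bp\pi\|^2\le\int\tr(K^k\pi)\,d\mu.
\end{equation}
For $x\in[0,1]$ and $r>0$, one has $(1-x^r)x^{s/2}\le2r/s$. So \eqref{UY} gives $\|(\Id-B_j^r)\bp B_j^s\|\le Cr/s$. Letting $j\to\infty$, then $r\to0$, and then $s\to0$, we obtain $(\Id-\pi)\bp\pi=0$. Thus $\pi$ defines a nonzero $P$-null subsheaf. By \eqref{CW} and \eqref{degree} its degree is nonnegative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication $(1)\Rightarrow(2)$ follows from Lemma \ref{singular}.

$(3)\Rightarrow(2)$. Since $P\ge0$ and $E_0$ is $P$-null, $P=0\oplus P_1$. Theorem \ref{A} gives a solution on $E_0$. On $E_1$, choose $k$ with $S^k>P_1$, using Theorem \ref{B} and scaling. By Lemma \ref{monotone}, the flow from $k$ consists of supersolutions. It is bounded below by Proposition \ref{lower}, so it converges by Lemma \ref{monotone}.

$(2)\Rightarrow(3)$. Let $h$ be a solution. Since $P\ge0$, the metric $2h$ is a supersolution. By Lemma \ref{structure}, $(E,P,h)$ is in standard form, and $E_0$ is polystable of degree zero by Theorem \ref{A}. Let $\cF\subset E_1$ be a nonzero $P$-null subsheaf. Its saturation is $P$-null and has no smaller degree, so we may assume that $\cF$ is saturated. Formula \eqref{CW} for the metric $h$ gives $\deg\cF=-\|\bp\pi\|^2\le0$. If equality holds, $\pi$ extends across its singular set to a holomorphic idempotent. Then $\cF$ is a direct summand of $E_1$ of degree zero, contrary to $\mu_{\min}(E_1)>0$.

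$(2)\Rightarrow(1)$. Keep the solution $h$ and the splitting just found. Given $h_0$, the metric $\eps h$ is a subsolution with $\eps h<h_0$ for small $\eps$, and $(E,P,\eps h)$ is in standard form for the same splitting. So the flow converges by Proposition \ref{core}. Each factor of $(E_1,h_*)$ has positive degree, so $S^{h_*}=P_1\ge0$ does not vanish identically on it. By Lemma \ref{PF}, all principal eigenvalues of $h_*$ are positive. Hence the convergence is exponential, by Propositions \ref{greatest}(1) and \ref{core}.

Applying this to stationary flows, we see that every solution has the form $(h|_{E_0})A\oplus h_*$ with $A$ parallel and positive. It is the pullback of $h$ by the automorphism $A^{1/2}\oplus\Id$, which preserves $P$. The solution is therefore unique exactly when $E_0=0$, that is, when $(E,P)$ is stable.
\end{proof}

\section{Proofs of Theorems \ref{main3} and \ref{main4}}

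\begin{proof}[Proof of Theorem \ref{main3}]
Theorem \ref{main1} gives $(2)\Rightarrow(1)$. Lemma \ref{structure}, Theorem \ref{A} and Proposition \ref{greatest} give $(2)\Rightarrow(3)$. For $(3)\Rightarrow(2)$, choose $a$ on $E_0$ with $S^a=0$, and choose $h_1,k$ on $E_1$ with $S^{h_1}=P_1$ and $S^k>0$. Then take $\uh=a\oplus h_1$ and $\oh=2a\oplus Ck$ with $C$ large.

Assume (1). Then there are two convergent flows $h^-(t)<h^+(t)$. Let $h_\infty$ be the limit of $h^+$. By \eqref{difference} and Lemma \ref{smp}, a solution of
\begin{equation}\label{linear}
\p_tw=L_{h^+(t)}w,
\end{equation}
started at any time, stays between $\pm C(h^+-h^-)$ for some $C$. So it is bounded.

Let $T_l$ be the solution operator of \eqref{linear} from time $l$ to time $l+1$, acting on continuous Hermitian tensors. The coefficients converge smoothly and the principal part is fixed, so $T_l\to T=e^{L_{h_\infty}}$ in operator norm. Suppose that $h_\infty$ has a negative principal eigenvalue. Then the compact operator $T$ has spectrum outside the closed unit disc. Split the space as $X_+\oplus X_-$ according to the spectrum in $\{|z|>1\}$ and in $\{|z|\le1\}$. For suitable equivalent norms and constants $1<\beta<\alpha$,
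$$\|Tx\|\ge\alpha\|x\|\ \text{ on }X_+,\qquad\|Tx\|\le\beta\|x\|\ \text{ on }X_-.$$
For large $l$, the operator $T_l$ then preserves the cone $\{\|x_-\|\le\|x_+\|\}$, and on this cone it multiplies $\|x_+\|$ by at least $\beta$. This produces an unbounded solution of \eqref{linear}, a contradiction.

Thus all principal eigenvalues of $h_\infty$ are nonnegative. For $w=\sum w_j>0$, \eqref{tangent} gives $S^{h_\infty+w}\ge P-L_{h_\infty}w\ge P$. So (2) holds with $\uh=h_\infty$ and $\oh=h_\infty+w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Propositions \ref{greatest} and \ref{core} give the equivalence of (1) and (2), the existence of $h_*$, and the convergence statement. If $b$ is a subsolution and $(\rho,\sigma)$ is admissible, then \eqref{tangent} gives
\begin{equation}\label{weak}
\la P,\rho\ra\ge\la S^b,\rho\ra\ge\la-L_ab,\rho\ra=\la b,\sigma\ra.
\end{equation}
So (2) implies (3).

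Assume (3). Choose $k$ with $S^k>0$ and $S^k>P$, and let $h(t)$, $0\le t<T$, be the maximal flow from $k$. By Lemma \ref{monotone}, $S^{h(t)}>P$. Let $I$ be the set of times $t$ at which all principal eigenvalues of $h(t)$ are positive. By Lemma \ref{PF}, $0\in I$. Moreover, $t\in I$ if and only if $-L_{h(t)}^*\rho>0$ for some smooth $\rho\ge0$. Indeed, in one direction we take $\rho=\sum\rho_j$, and in the other we pair with each $w_j$. Hence $I$ is open.

Let $t\in I$ and let $\sigma\ge0$ be smooth. The semigroup of $L^*_{h(t)}$ preserves positivity, and it decays exponentially by comparison with $\sum\rho_j$. So
$$\rho_t=\int_0^\infty e^{sL_{h(t)}^*}\sigma\,ds\ge0$$
is a smooth solution of $-L_{h(t)}^*\rho_t=\sigma$. Since $L_hh=-S^h$, condition (3) gives
\begin{equation}\label{dual}
\la h(t),\sigma\ra=\la S^{h(t)}-P,\rho_t\ra+\la P,\rho_t\ra\ge\la S^{h(t)}-P,\rho_t\ra+\la b,\sigma\ra.
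\end{equation}
As $\sigma\ge0$ is arbitrary, $h(t)\ge b$ for $t\in I$.

Now fix $\sigma>0$, and let $t_l\in I$ tend to some $t<T$. Since $S^{h(t)}-P>0$, \eqref{dual} bounds $\rho_{t_l}$ in $L^1$. Elliptic estimates then bound it in every $C^m$. A subsequential limit $\rho\ge0$ satisfies $-L^*_{h(t)}\rho=\sigma$, so $t\in I$. Therefore $I=[0,T)$ and $h(t)\ge b$ throughout. By Lemma \ref{monotone} the flow converges, which proves (1).

Finally, take $k>h_*$ in this construction, so that $h(t)\to h_*$. By \eqref{weak} and \eqref{dual},
$$\la h_*,\sigma\ra\le\inf\la P,\rho\ra\le\la P,\rho_t\ra\le\la h(t),\sigma\ra.$$
Letting $t\to\infty$ proves \eqref{value}.
\end{proof}

\section{Examples}

\begin{example}\label{exrank}
Let $E$ have rank $r$ and $\mu_{\min}(E)>0$. On a small coordinate ball, choose a holomorphic frame $e^1,\dots,e^r$ of $E^*$ and a nonzero cutoff function $\chi$. Put
$$\xi=\chi\sum_{\alpha=1}^r\bar z_1^{\,\alpha-1}e^\alpha,\qquad P=\xi\otimes\bar\xi.$$
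If a holomorphic section $s$ satisfies $\xi(s)=0$ on an open set where $\chi\neq0$, repeated differentiation in $\bar z_1$ shows that $s=0$. So there is no nonzero $P$-null subsheaf, and $(E,P)$ is stable. The flow converges exponentially from every initial metric to the unique solution of \eqref{eq}, although $P$ has rank at most one and vanishes outside the ball.

In contrast, let $E=F\oplus F$ with $F$ a line bundle of positive degree, and let $P=P'\oplus0$ with $P'>0$. The second summand is $P$-null of positive degree, so \eqref{eq} has no solution.
\end{example}

\begin{example}\label{exslow}
Let $E$ be a line bundle of positive degree over any $(M,\omega_g)$. Scale a nonconstant smooth real function $f$ so that $\int|\p f|^2d\mu=\deg E$. The function $e^{-f}\Delta e^f=\Delta f+|\p f|^2$ then has integral $\deg E$, so it equals $K^a$ for some metric $a$. Put $P=S^a$.

By \eqref{L}, $L_a(e^fa)=0$, so the principal eigenvalue of $a$ is zero. Let $\rho>0$ satisfy $L_a^*\rho=0$. By \eqref{tangent}, $\la S^b-P,\rho\ra\ge0$ for every metric $b$, so there is no strict subsolution. Every $h_0>a$ lies between the subsolution $a$ and a supersolution. By Proposition \ref{core}, its flow converges at the exact rate $1/t$.
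\end{example}

\begin{example}\label{exhopf}
Let $\phi$ be a nonconstant solution of $\phi''=e^{-\phi}-1$. The conserved energy $\frac12(\phi')^2+\phi+e^{-\phi}$ is proper and has a single critical point, so $\phi$ has a period $\ell>0$. Consider the Hopf surface
$$M=(\C^2\setminus\{0\})/\la z\mapsto e^{\ell/2}z\ra,\qquad \omega_g=\sqrt{-1}\,|z|^{-2}\sum dz^i\wedge d\bar z^i.$$
For functions of $x=\log|z|^2$ one has $\Delta\psi=\psi''+\psi'$. Let $E$ be the line bundle defined by the action $(z,v)\mapsto(e^{\ell/2}z,e^{-\ell/2}v)$, with the metric $a=|z|^2|v|^2$. Then $S^a=-a$. Take $P=-a$. For $h=e^{\psi(x,t)}a$, the flow becomes
$$\p_t\psi=\psi''+\psi'+1-e^{-\psi}.$$
This equation is solved by $\psi=\phi(x+t)$. The resulting flow is periodic in time and bounded in every $C^m$. It has no subsequential limit that solves \eqref{eq}, even though \eqref{eq} has the solution $a$.
\end{example}

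\end{document}
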